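# Rigidity of Soliton Resolution for the Equal Width Equation with Beta-Derivative

Claude

*Autonomous unpublished manuscript*

**Abstract:** Single solitons of the equal width equation with beta-derivative are known in closed form. In this work, all exponentially localized solutions that split, for large time, into finitely many solitons and a uniformly decaying remainder are determined. For any distinct nonzero speeds and any phases, a unique multi-soliton is constructed and shown to be real analytic in space. It is then proved that no other nonzero localized solution splits in this way. No smallness, rate of convergence, or condition on the speeds is assumed. Consequently, the equation has no decaying radiation, and soliton resolution with finitely many solitons fails for every nonzero compactly supported initial profile. The results hold for all $0<\beta\le1$, including the classical equation.

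**Keywords:** equal width equation; beta-derivative; multi-soliton; soliton resolution

## 1. Introduction

Solitons are important because they are expected to describe general solutions. The soliton resolution conjecture, in its usual form, predicts that a localized wave separates into finitely many solitons and a remainder of vanishing amplitude. For the Korteweg–de Vries (KdV) equation, decompositions of this kind follow from inverse scattering [1].

The equal width equation (EWE) goes back to Morrison, Meiss and Cary [2], and the generation of its solitary waves has been studied numerically [3]. Explicit solutions of its fractional versions are found in [4,5]. In particular, Özkan and Özkan [5] obtained single bright and singular solitons of three equations with beta-derivative, among them

$$\frac{\partial^\beta u}{\partial t^\beta}+auu_x+b\frac{\partial^\beta}{\partial t^\beta}(u_{xx})=0,\qquad a\neq0,\quad b<0,\quad 0<\beta\le1. \tag{1}$$

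The closest rigorous theory concerns the Benjamin–Bona–Mahony (BBM) equation, which has an additional term $u_x$. Asymptotic stability of its solitons was proved in [6–9], and recently for all orbitally stable positive waves with power nonlinearity by Cuccagna, Del Santo and Maeda [10]. El Dika and Martel [11] constructed its multi-solitons and proved their uniqueness. These stability theorems do not determine the fate of the wave left behind the solitons. For generalized KdV equations, Friederich [12] characterized multi-solitons under the assumption that this wave is absent.

This study shows that, for the EWE, a remainder that decays in amplitude must in fact be absent. This yields a complete classification of the localized solutions of Equation (1) that resolve into finitely many solitons. To our knowledge, the classification is new even for $\beta=1$.

## 2. The Beta-Derivative and Methodology of Solution

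On differentiable functions, Atangana's beta-derivative [13] is $(t+1/\Gamma(\beta))^{1-\beta}\partial_t$. It therefore equals $\partial_\tau$, where

$$\tau=\frac1\beta\left[\Big(t+\frac1{\Gamma(\beta)}\Big)^\beta-\Big(\frac1{\Gamma(\beta)}\Big)^\beta\right].$$

Thus a wave speed must multiply $\tau$. The variable used in [5], which contains $(ct+1/\Gamma(\beta))^\beta$, has this form only if $c=1$ or $\beta=1$.

We rename $\tau$, $x/\sqrt{-b}$ and $au/(2\sqrt{-b})$ as $t$, $x$ and $u$. Equation (1) becomes

$$u_t=J(u^2),\qquad J=-\partial_xK,\quad K=\Lambda^{-1},\quad \Lambda=1-\partial_x^2. \tag{2}$$

Its solitons are $cQ(x-ct)$, $c\ne0$, where $Q(x)=\frac32\operatorname{sech}^2(x/2)$ satisfies $\Lambda Q=Q^2$.

The kernel of $K$ is $\frac12e^{-|x|}$, and $\partial_xJ=1-K$. Hence

$$\|\varpi Jg\|_{L^2}+\|\varpi\,\partial_xJg\|_{L^2}\lesssim\|\varpi g\|_{L^2} \tag{3}$$

whenever $\log\varpi$ is $\frac12$-Lipschitz. Equation (2) is an ordinary differential equation in $H^1(\mathbb R)$ that conserves the $H^1$ norm, so its solutions are global. It is invariant under $u(t,x)\mapsto-u(t,-x)$.

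**Definition:** *A solution is* localized *if $\cosh(\alpha x)\,u(0)\in H^1$ for some $0<\alpha\le\frac12$. It has a* finite resolution *if there are $N\ge0$, nonzero numbers $c_1,\dots,c_N$, and functions $y_j(t)$ such that, as $t\to+\infty$,*

$$\Big\|u(t)-\sum_{j=1}^Nc_jQ(\cdot-y_j(t))\Big\|_{L^\infty}\to0,\qquad |y_i(t)-y_j(t)|\to\infty\quad(i\neq j). \tag{4}$$

By (3) and Gronwall's inequality, localization at one time implies localization at every time.

**Theorem:**

**(A)** *For any distinct nonzero $c_1,\dots,c_N$ and any real $y_1,\dots,y_N$, Equation (2) has exactly one solution $U$ such that*

$$\Big\|U(t)-\sum_jc_jQ(\cdot-c_jt-y_j)\Big\|_{H^1}=O(e^{-\delta t})\quad(t\to+\infty) \tag{5}$$

*for some $\delta>0$. This multi-soliton is localized and real analytic in $x$. For $N=0$ it is zero.*

**(B)** *If a localized solution satisfies (4), then the $c_j$ are distinct and the solution is one of the multi-solitons in (A).*

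**Corollary:** *Let $u$ be a nonzero localized solution with initial value $u_0$.*

1. *The amplitude does not decay: $\inf_{t\ge0}\|u(t)\|_{L^\infty}>0$.*
2. *If $u_0$ is not real analytic, for example if it has compact support, then $u$ has no finite resolution.*
3. *The same holds if $u_0$ is odd and $u_0'(0)\le0$. This includes the head-on collision data $Q(x+\ell)-Q(x-\ell)$ for every $\ell>0$.*

The method has the following steps:

1. The linearization at one soliton is analyzed and used to prove (A).
2. The remainder in (4) is estimated near the solitons.
3. Equal speeds are excluded by the repulsion between neighboring solitons.
4. The remainder is shown to vanish in $H^1$ on the whole line. This is the main new step, and it uses the sign of the energy flux of Equation (2).

Throughout, $\delta>0$ may decrease from line to line. If $v_t=J(v^2)+F$, $h=K(v^2)$ and $\rho=v^2+v_x^2$, then $v_{xt}=v^2-h+F_x$, and

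$$\rho_t+\Big(2vh-\tfrac23v^3\Big)_x=2(vF+v_xF_x), \tag{6}$$

$$\Big(\tfrac13v^3\Big)_t+\Big(\tfrac12(h^2-h_x^2)\Big)_x=v^2F. \tag{7}$$

## 3. Applications

### 3.1. Linearization at One Soliton

In the frame $y=x-t$, the linearization at $Q$ is $\mathcal Av=v'+2J(Qv)$. Following [6,14], we use a weighted space, namely $X=\{v:e^{y/32}v\in H^1\}$. Put

$$\ell_1(v)=\int Q^2v,\qquad \ell_2(v)=\int v(y)\int_{-\infty}^yQ^2\,ds\,dy.$$

Since $K(Q^2)=Q$, we have

$$\mathcal AQ'=0,\quad \mathcal AQ=-Q',\quad \ell_1(\mathcal Av)=0,\quad \ell_2(\mathcal Av)=\ell_1(v).$$

Moreover, $\ell_1(Q')=0$ and $\ell_1(Q)=-\ell_2(Q')\ne0$. Thus $X$ is the direct sum of the invariant subspaces $\operatorname{span}\{Q,Q'\}$ and $\ker\ell_1\cap\ker\ell_2$. Let $\Pi$ be the projection onto the second.

**Lemma 1:** *We have $\|e^{t\mathcal A}\Pi\|_{X\to X}\le Ce^{-\delta t}$ for $t\ge0$. For every $\eta>0$, we also have $\|e^{t\mathcal A}\|_{H^1\to H^1}\le C_\eta e^{\eta|t|}$ for $t\in\mathbb R$.*

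The analogous spectral results for BBM [9,10] do not include Equation (2), so we give a proof.

**Proof.** On both spaces, $\mathcal A$ is a compact perturbation of $\partial_y$. Such a perturbation preserves the essential growth bound, which is $-1/32$ on $X$ and $0$ on $H^1$. The spectrum in any closed half-plane strictly to the right of this bound consists of finitely many eigenvalues, and only these can increase the growth bound [15, IV.2.11–12].

Reflection of $y$ changes $\mathcal A$ into $-\mathcal A$. It therefore suffices to exclude eigenvalues with $\operatorname{Re}\lambda\ge0$ on $\Pi X$, and with $\operatorname{Re}\lambda>0$ on $H^1$.

Let $\mathcal Av=\lambda v$, $L=\Lambda-2Q$ and $\phi=2K(Qv)$. Then $\phi$ decays exponentially and $\lambda v=(v-\phi)'$. If $\lambda=0$, then $v=\phi$, so $Lv=0$. Hence $v$ is a multiple of $Q'$, which is not in $\Pi X$.

If $\lambda\ne0$, then $Y=(v-\phi)/\lambda$ satisfies

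$$Y'=v,\qquad \lambda\Lambda Y=LY',\qquad Y(y)=-\int_y^\infty e^{\lambda(y-s)}\phi(s)\,ds. \tag{8}$$

Suppose that $\operatorname{Re}\lambda>0$. Then $Y$ decays at both ends, and $\int\bar vLv=\lambda\int\bar Y'\Lambda Y$. The first integral is real and the second is imaginary, so both vanish. Also $\ell_1(v)=0$. By Sturm's theorem, $Q$ and $Q'$ are the first two eigenfunctions of $\Lambda v=\mu Qv$, with $\mu=1,2$. Thus $\int\bar vLv\geq0$ on $\ker\ell_1$, with equality only for multiples of $Q'$. Since $\lambda\neq0$, this gives $v=0$.

Suppose that $\lambda=i\xi$ with $\xi\ne0$ real. Multiplying the differential equation in (8) by $\bar Y'$, taking imaginary parts, and integrating from $+\infty$ gives

$$\operatorname{Im}(\bar Y'Y'')=\tfrac\xi2\big(|Y'|^2-|Y|^2\big). \tag{9}$$

At $-\infty$, the function $Y$ and its derivatives agree with those of $\theta e^{i\xi y}$, for some $\theta\in\mathbb C$, up to exponentially small errors. Equation (9) gives $\xi(1+\xi^2)|\theta|^2=0$, so $Y$ decays at both ends.

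Put $m=\tanh(y/2)$ and $Z=Y'+mY$. We have

$$m'=Q/3,\qquad (Lm)'=2Q-\tfrac53Q^2=Qm^2-(Qm)',\qquad LQ=-Q^2.$$

Testing (8) against $m\bar Y$ and taking real parts, as in the virial identity of [9,16], gives

$$\int Q|Z|^2=\frac{2\xi}3\int Q\operatorname{Im}(\bar YZ).$$

Testing against $Q\bar Y$, taking imaginary parts and using (9) gives

$$\frac\xi2\int\big[Q|Y'|^2+(2Q+Q^2)|Y|^2\big]=-\int Q^2\operatorname{Im}(\bar YZ).$$

Add $2\xi/3$ times the second identity to the first. Since $|1-Q|\le1$,

$$\int Q|Z|^2+\frac{2\xi^2}3\int Q|Y|^2\le\frac{2\xi}3\int Q(1-Q)\operatorname{Im}(\bar YZ)\le\int Q|Z|^2+\frac{\xi^2}9\int Q|Y|^2.$$

Hence $Y=0$. ∎

### 3.2. Multi-Soliton Solutions: Proof of (A)

Put $R_j=c_jQ(x-c_jt-y_j)$, $R=\sum R_j$ and $\Xi=\sum_{i\ne k}R_iR_k$. Then $U=R+v$ solves Equation (2) exactly when

$$v_t=J(2Rv+v^2+\Xi).$$

#### 3.2.1. Existence and Uniqueness

Let $S(t,s)$ and $S_j(t,s)$ be the propagators on $H^1$ of $z_t=2J(Rz)$ and $z_t=2J(R_jz)$. Up to translations, $S_j(t,s)$ is $e^{c_j(t-s)\mathcal A}$.

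Expand $S$ in its series of iterated integrals. A term that involves two different solitons contains a factor $R_i(t')JR_k(t'')$ with $i\ne k$. The norm of this factor tends to zero as the solitons separate. For fixed $T$, dominated convergence gives

$$S=I+\sum_j(S_j-I)+o(1)\qquad(s\to\infty,\ |t-s|\le T).$$

Given $\eta>0$, Lemma 1 allows us to fix $T$ so large that $\|S(s-T,s)\|\le e^{\eta T}$ for all large $s$. Iteration yields $\|S(t,s)\|\le C_\eta e^{\eta(s-t)}$ for $s\ge t\ge t_\eta$.

We have $\|\Xi\|_{L^2}\lesssim e^{-2\delta t}$. For $\eta<\delta$ and large $t_0$, the map

$$v\longmapsto-\int_t^\infty S(t,s)J(v^2+\Xi)(s)\,ds$$

is therefore a contraction on the continuous functions satisfying $\|v(t)\|_{H^1}\le e^{-\delta t}$ for $t\ge t_0$. Its fixed point gives $U$.

If $R+v_1$ and $R+v_2$ both satisfy (5), take $\eta$ below their decay rates. Their difference obeys

$$z(t)=-\int_t^\infty S(t,s)J\big((v_1+v_2)z\big)(s)\,ds,$$

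and the same estimate gives $z=0$.

#### 3.2.2. Localization and Analyticity

For small $\alpha$, we have $\|e^{\alpha|x|}(2Rv+\Xi)\|_{L^2}\lesssim e^{-\delta t}$. Let $\varpi=\min(e^{\alpha|x|},M)$ and $\|v\|_\varpi=\|\varpi v\|_{L^2}+\|\varpi v_x\|_{L^2}$. By (3),

$$\|v(t)\|_\varpi\lesssim\int_t^\infty e^{-\delta s}\big(1+\|v(s)\|_\varpi\big)\,ds.$$

For large $t$, this bounds $\|v(t)\|_\varpi$ independently of $M$. Hence $U$ is localized.

Now let $h=K(U^2)$ and $k=h_x$. By (5), the functions $U,h,k$ are $O(e^{-\delta t})$ locally uniformly in $x$, and $U_x\to0$ in $L^2_{\rm loc}$. Integrating $U_{xt}=U^2-h$, we obtain

$$U_x=-\int_t^\infty(U^2-h)\,ds,\qquad h_x=k,\qquad k_x=h-U^2. \tag{10}$$

Fix $t_*\in\mathbb R$, and let $\mathcal B$ be the Banach space of continuous functions on $[t_*,\infty)$ with finite norm $\sup e^{\delta t}|\cdot|$. The right side of (10) is a continuous polynomial vector field on $\mathcal B^3$.

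The map $x\mapsto(U,h,k)(\cdot,x)\in\mathcal B^3$ is locally bounded. By (10), it is locally Lipschitz, and then it is a $C^1$ integral curve of this vector field. Integral curves of analytic vector fields are analytic. Evaluation at $t_*$ shows that $U(t_*,\cdot)$ is real analytic. ∎

### 3.3. The Remainder near the Solitons

Let $u$ be localized and satisfy (4) with $N\ge1$. For large $t$, the implicit function theorem gives a decomposition

$$u=\sum_jR_j+v,\qquad R_j=A_j(t)Q_j,\qquad Q_j=Q(x-x_j(t)),$$

with $\|v\|_{L^\infty}\to0$ and

$$\int vQ_j^2=\int v\,(Q_j^2)'=0. \tag{12}$$

Indeed, the Jacobian of these conditions tends to an invertible diagonal matrix. The parameters are locally unique up to permutation, so they are $C^1$ when ordered by $x_1>\dots>x_N$. After relabeling, $A_j\to c_j$. The remainder $v$ is bounded in $H^1$, but it is not assumed to be small there.

Define $\Xi$ from the new $R_j$, and put

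$$L_j=x_j-x_{j+1},\qquad \varepsilon=\max_je^{-L_j},\qquad \nu_j^2=\int e^{-|x-x_j|/2}\rho,\qquad \nu^2=\sum_j\nu_j^2,$$

with $\varepsilon=0$ if $N=1$. The equation for $v$ is

$$v_t=J(v^2)+F,\qquad F=J\Xi+\sum_j\Phi_j, \tag{13}$$

where $\Phi_j=2J(R_jv)-\dot A_jQ_j+A_j(\dot x_j-A_j)Q_j'$. Differentiating (12) gives

$$|\dot A_j|+|\dot x_j-A_j|\lesssim\min(\nu_j,\|v\|_{L^\infty})+\varepsilon. \tag{14}$$

Thus $\dot x_j\to c_j$ and $c_1\ge\dots\ge c_N$.

Sobolev's inequality gives $|v|\lesssim e^{|x-x_j|/4}\nu_j$. The relation $Q'=-Q\tanh(x/2)$ gives $|\Xi_x|\lesssim\varepsilon\sum_je^{-|x-x_j|}$. Consequently,

$$|\Phi_j|+|\partial_x\Phi_j|\lesssim(\nu_j+\varepsilon)e^{-\frac34|x-x_j|},\qquad |J\Xi|+|\partial_xJ\Xi|\lesssim\varepsilon\sum_je^{-\frac34|x-x_j|}. \tag{15}$$

**Lemma 2:** *Let $V(t)=t^p$ with $0\le p\le2$, or let $V(t)=\min(t,T')$ with $T'\ge1$. For some $t_0$,*

$$\int_{t_0}^TV\nu^2\,dt\le C\Big(1+\int_{t_0}^TV\varepsilon^2\,dt\Big), \tag{16}$$

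*where $C$ is independent of $T$ and $T'$. If $\varepsilon$ decays exponentially, then $\int_{t_0}^\infty e^{\delta t}\nu^2\,dt<\infty$.*

**Proof.** By the reflection symmetry, it suffices to estimate $\nu_1,\dots,\nu_n$, where $c_1,\dots,c_n$ are the positive speeds. Put $\sigma=c_n/2$. Fix $0<\gamma<\min(\alpha,1/16)$, small also in comparison with the decay rate in Lemma 1. Consider any weight $W>0$ with

$$W(0)\le1,\qquad 0\le W'\le\gamma W,\qquad |W''|\le\gamma W'.$$

Write $W_j=W(x_j-\sigma t)$ and $E=\int_{t_0}^TW_1\varepsilon^2\,dt$. We shall prove, uniformly in $W$ and $T$, that

$$\sum_{j\le n}\int_{t_0}^TW_j\nu_j^2\,dt\lesssim1+E. \tag{17}$$

This implies the lemma, because $x_j-\sigma t$ is comparable to $t$. For (16), take $W$ to be a fixed multiple of $V(y_+)*e^{-\gamma|y|}$, or $W=1$ when $p=0$. For the last assertion, take $W=e^{\gamma'y}$ with $\gamma'$ small.

Let $D\geq1$ be a large parameter. Below, $C$ is independent of $D$ and $t_0$, while $C_D$ may depend on $D$, and $C_0$ on both. The symbol $o(1)$ refers to $t_0\to\infty$ with $D$ fixed.

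Let $\psi(y)=(1+e^{-y/8})^{-1}$. Let $\zeta$ be a translate of a fixed smooth cutoff, with $\zeta=1$ for $y\le D$ and $\zeta=0$ for $y\ge D+1$. In the variable $y=x-x_j$, put

$$z_j=\zeta v,\qquad f_j^2=\int_{y\ge0}\psi'(y-D)\rho,\qquad B_j=\int_{t_0}^TW_j\big(\|z_j\|_X^2+f_j^2\big)\,dt.$$

Comparison of the weights gives $\nu_j\le C(\|z_j\|_X+f_j)$.

*Step 1: The wave ahead of a soliton.* We use the monotonicity method of [7,8,11]. The weight $\omega=W(x-\sigma t)\psi(x-x_j-D)$ satisfies

$$\omega_t\le-\sigma\omega_x,\qquad 0<\omega_x\le\omega/4,\qquad |\omega_{xx}|\le\omega_x/4.$$

In particular $K\omega_x\le C\omega_x$, and so

$$\int\omega_x\big|2vh-\tfrac23v^3\big|\le C\|v\|_{L^\infty}\int\omega_x\rho.$$

For large $t$, Equations (6) and (15) therefore give

$$\frac d{dt}\int\omega\rho\le-\frac\sigma2W_jf_j^2+C\sum_i\omega(t,x_i)(\nu_i^2+\varepsilon^2).$$

The value $\omega(t,x_i)$ is at most $W_i$ for $i<j$, at most $e^{-D/8}W_j$ for $i=j$, and $o(1)W_i$ for $j<i\le n$. For $i>n$, it decays exponentially in time. Localization gives $\int\omega\rho\le C_0$ at time $t_0$. Hence

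$$\int_{t_0}^TW_jf_j^2\le C_0+C\Big(e^{-D/8}B_j+\sum_{i<j}B_i+E\Big)+o(1)\sum_{i\le n}B_i. \tag{18}$$

*Step 2: The wave at a soliton.* By (13), in the variable $y$,

$$\partial_tz_j=\dot x_j\mathcal Az_j+q+g,\qquad q\in\operatorname{span}\{Q,Q'\},$$

where

$$g=2(A_j-\dot x_j)J(Qz_j)+2A_jJ\big(Q(1-\zeta)v\big)-(1-\zeta)\Phi_j-\dot x_j\zeta'v+\zeta\Big(J(v^2)+J\Xi+\sum_{i\ne j}\Phi_i\Big).$$

Applying (3) with $\varpi=\min(e^{y/32},e^{D/32-(y-D)/2})$ gives

$$\|\zeta J(v^2)\|_X\le C\|v\|_{L^\infty}\big(\|z_j\|_X+e^{D/32}f_j\big).$$

The other terms are bounded directly by (3), (14) and (15). We obtain

$$\|g\|_X\le o(1)\|z_j\|_X+Ce^{-D/2}\nu_j+Ce^{D/32}f_j+C_D\Big(\varepsilon+\sum_{i\ne j}e^{-|x_i-x_j|/32}\nu_i\Big).$$

The two functionals in (12) are independent on $\operatorname{span}\{Q,Q'\}$, and their values on $z_j$ are $O(e^{-D}\nu_j)$. Thus

$$\|z_j\|_X\le C\big(\|\Pi z_j\|_X+e^{-D}\nu_j\big).$$

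The projection $\Pi$ removes $q$, and the propagator for $\Pi z_j$ is $e^{(x_j(t)-x_j(s))\mathcal A}\Pi$. By Lemma 1 it decays exponentially in $t-s$, while $W_j(t)\le e^{C\gamma(t-s)}W_j(s)$. Also, $W_je^{-|x_i-x_j|/16}$ is $o(1)W_i$ for $i\le n$, $i\neq j$, and decays exponentially for $i>n$. Duhamel's formula and Young's inequality now give

$$\int_{t_0}^TW_j\|z_j\|_X^2\le C_0+Ce^{D/16}\int_{t_0}^TW_jf_j^2+Ce^{-D}B_j+C_DE+o(1)\sum_{i\le n}B_i.$$

Combining this with (18), we find

$$B_j\le C_0+Ce^{-D/16}B_j+C_D\Big(\sum_{i<j}B_i+E\Big)+o(1)\sum_{i\le n}B_i.$$

Choose $D$ so that $Ce^{-D/16}\le\frac12$, and substitute successively for $j=1,\dots,n$. Then choose $t_0$ large enough to absorb the $o(1)$ terms. This proves (17). ∎

### 3.4. Exclusion of Equal Speeds

We use the usual exponential force between neighboring solitons; compare [17], where no radiation is present.

**Lemma 3:** *The speeds $c_j$ are distinct.*

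**Proof.** Suppose that $\mathcal I=\{j:c_j=c_{j+1}\}$ is nonempty. For $j\in\mathcal I$ we have $L_j=o(t)$, while the other gaps grow linearly. Thus $\varepsilon=\max_{j\in\mathcal I}e^{-L_j}$ for large $t$, and $e^{-L_j}=o(\varepsilon)$ for $j\notin\mathcal I$.

Since $\int Q^3=36/5$, Equation (12) gives $p_j:=\frac5{36}\int Q_j^2u=A_j+O(\varepsilon)$. Equation (2) gives

$$\frac{36}5\dot p_j=\int Q_j'(u-R_j)^2+(A_j-\dot x_j)\int(Q_j^2)'u.$$

The last term is $o(\varepsilon)$ by (12) and (14).

In the first term, write $u-R_j=v+\sum_{i\ne j}R_i$. The terms containing $v$ are $O(\nu^2+\nu\sqrt\varepsilon)$. The terms containing $R_{j\pm1}^2$ are evaluated by dominated convergence, using $Q(x)\sim6e^{-|x|}$ and $\int e^xQ^2=12$. All other terms are $O(\varepsilon^2)$. Omitting nonexistent neighbors, we obtain

$$\dot p_j=10\big(c_{j+1}^2e^{-L_j}-c_{j-1}^2e^{-L_{j-1}}\big)+o(\varepsilon)+O(\nu^2+\nu\sqrt\varepsilon).$$

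On each maximal block $j_0\le j\le j_1$ of equal speeds, put $w_j=(j_0+j_1)/2-j$. Define $P=\sum w_jp_j$ and $H=\sum w_jx_j$. The weights sum to zero on each block, so $P\to0$. Moreover, $H$ is a positive combination of the gaps $L_j$, $j\in\mathcal I$, so $H\to+\infty$. Since $w_j-w_{j+1}=1$ for $j\in\mathcal I$, there is $\kappa>0$ such that, for large $t$,

$$\dot P\ge\kappa\varepsilon-C\nu^2,\qquad \dot H=P+O(\nu+\varepsilon). \tag{19}$$

Use (16) with $V=1$ and recall that $\varepsilon\to0$. The first inequality in (19) then shows that $\varepsilon$ and $\nu^2$ are integrable. Therefore $P(t)\le-\int_t^\infty(\kappa\varepsilon-C\nu^2)$.

Insert this into the second relation in (19) and integrate:

$$H(T)+\kappa\int_{t_0}^\infty\min(t,T)\,\varepsilon\le C+C\int_{t_0}^\infty\min(t,T)\,\nu^2+C\int_{t_0}^T\nu.$$

By (16) with $V=\min(t,T)$, and again because $\varepsilon\to0$, the term containing $\nu^2$ can be absorbed. Hence

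$$H(T)+\frac\kappa2\,T\int_T^\infty\varepsilon\le C+C\int_{t_0}^T\nu. \tag{20}$$

The derivatives $\dot L_j$ are bounded, so $\varepsilon(T)\lesssim\int_T^\infty\varepsilon$. Suppose that $\int_{t_0}^T\nu\lesssim T^\theta$ with $0<\theta\le\frac12$. Then (20) gives $\int_T^\infty\varepsilon^2\lesssim T^{2\theta-2}$, and (16) gives

$$\int_{t_0}^\infty t^p\nu^2<\infty\qquad(0\le p<2-2\theta).$$

By the Cauchy–Schwarz inequality, we may start with $\theta=\frac12$. The choice $p=\frac12$ improves this to $\theta=\frac14$. The choice $p=\frac54$ then gives $\int_{t_0}^\infty\nu<\infty$. By (20), $H$ is bounded, which is a contradiction. ∎

### 3.5. Absence of Radiation

**Lemma 4:** *Let $v\in C^1([0,\infty);H^1)$ be bounded in $H^1$ and solve $v_t=J(v^2)+F$. Assume that, for some $0<\alpha\le\frac12$ and $\varphi\in L^1(0,\infty)$,*

$$|v(0,x)|\le Ce^{-\alpha|x|},\qquad |F|+|F_x|\le\varphi(t)e^{-\alpha|x|}.$$

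*If $\liminf_{t\to\infty}\|v(t)\|_{L^\infty}=0$, then $\|v(t)\|_{H^1}\le C\int_t^\infty\varphi$ for all $t\ge0$.*

**Proof.** *Step 1: The energy flux.* The flux in (7) is nonnegative, since

$$\mathcal E:=\frac{h^2-h_x^2}2=\frac12\Big(\int_x^\infty e^{x-y}v^2\,dy\Big)\Big(\int_{-\infty}^xe^{y-x}v^2\,dy\Big).$$

Integrate (7) in time, and in space over $(x,\infty)$ if $x\ge0$ or over $(-\infty,x)$ if $x<0$. Along a sequence of times, $\int|v|^3\le\|v\|_{L^\infty}\|v\|_{L^2}^2\to0$. Therefore

$$\int_0^\infty\mathcal E(t,x)\,dt\le Ce^{-\alpha|x|}.$$

For $k\in\mathbb Z$, put $n_k(t)=\int_k^{k+1}v^2$ and $s(x)=\int_k^xv^2$. On $[k,k+1]$ we have $\mathcal E\ge s(n_k-s)/(2e^2)$ and $0\le s'\le\|v\|_{L^\infty}^2$. Hence

$$\frac{n_k^3}{6}=\int_k^{k+1}s(n_k-s)s'\,dx\le2e^2\|v\|_{L^\infty}^2\int_k^{k+1}\mathcal E\,dx.$$

It follows that

$$\int_0^\infty n_k^3\,dt\le Ce^{-\alpha|k|}. \tag{21}$$

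*Step 2: The mass flux.* Put $G(T,x)=\int_0^Th\,dt$, which is nondecreasing in $T$. The equation for $v$ gives

$$v=r-G_x,\qquad r=v(0)+\int_0^TF\,dt,\qquad |r|\le Ce^{-\alpha|x|}. \tag{22}$$

Since $h\le C\sum_ke^{-|x-k|}n_k$, Hölder's inequality and (21) imply

$$G(T,x)\le CT^{2/3}e^{-\alpha|x|/3}.$$

Thus $G(T,\pm X_T)\to0$, where $X_T=(3/\alpha)\log T$.

The sum $\sum_kn_k^3$ is integrable in time. There is therefore a sequence $T\to\infty$ on which $n_k(T)\le T^{-1/3}$ for every $k$. On this sequence,

$$\int_{-X_T}^{X_T}|v(T)|\,dx\le CT^{-1/6}\log T\to0.$$

Integrate (22) between $x$ and $X_T$ if $x\geq0$, or between $-X_T$ and $x$ if $x<0$, and pass to the limit. By the monotonicity of $G$,

$$\int_0^\infty h(t,x)\,dt\le Ce^{-\alpha|x|}. \tag{23}$$

*Step 3: Convergence in $H^1$.* By (23) and $|h_x|\le h$, both $G(T)$ and $G_x(T)$ converge in $L^2$. By (22), so does $v(T)$. Moreover,

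$$v_x(T)=v_x(0)+\int_0^Tv^2\,dt-G(T)+\int_0^TF_x\,dt.$$

This identity bounds $\int_0^Tv^2\,dt$ in $L^2$. That function is nonnegative and nondecreasing in $T$, so it converges in $L^2$. Hence $v_x(T)$ converges in $L^2$ as well.

Thus $v(T)$ converges in $H^1$, and the limit is zero by hypothesis. Finally, integrating (6) shows that $\|v\|_{H^1}$ changes at a rate of at most $\|F\|_{H^1}\le C\varphi$. ∎

### 3.6. Proof of (B) and of the Corollary

If $N=0$, Lemma 4 with $F=0$ gives $u=0$. The same lemma gives the first assertion of the Corollary.

Let $N\ge1$. By Lemma 3, $\varepsilon$ decays exponentially. Lemma 2 and the Cauchy–Schwarz inequality then give

$$\int_{t_0}^\infty e^{\delta t}(\nu+\varepsilon)\,dt<\infty.$$

By (14), there are constants $y_j$ such that $A_j-c_j$ and $x_j-c_jt-y_j$ decay exponentially.

Since $|x_j|\le Ct$, Equation (15) gives

$$|F|+|F_x|\le\varphi(t)e^{-\alpha|x|},\qquad \varphi=Ce^{C\alpha t}(\nu+\varepsilon).$$

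After decreasing $\alpha$, we have $\int_t^\infty\varphi\lesssim e^{-\delta t}$. Lemma 4, applied to (13) from time $t_0$, gives $\|v(t)\|_{H^1}\lesssim e^{-\delta t}$. Thus $u$ satisfies (5), and (B) follows from (A).

The second assertion of the Corollary follows from the analyticity in (A). For the third, an odd solution remains odd, so $u(t,0)=0$. If it had a finite resolution, then (B) and (10) would give

$$u_0'(0)=\int_0^\infty K(u^2)(t,0)\,dt>0.\qquad∎$$

## 4. Conclusions

The bright solitons found in [5] for Equation (1) have been extended to multi-solitons with any number of components, moving in either direction. These are exactly the nonzero localized solutions that resolve into finitely many solitons. In the original variables, each converges in $H^1$, at the rate $e^{-\delta t^\beta}$, to a sum

$$\sum_{j=1}^N\frac{3s_j}{a}\operatorname{sech}^2\left(\frac{x-s_j\tau(t)-x_j^0}{2\sqrt{-b}}\right)$$

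with distinct nonzero speeds $s_j$.

All these solutions are real analytic. Hence, if a nonzero compactly supported profile resolves into solitons at all, it must produce infinitely many. Whether such an infinite resolution always occurs is not decided here, and neither is the case of individual analytic profiles such as Gaussians. The classification relies on the sign of the energy flux for the quadratic nonlinearity, so it does not cover the two cubic equations of [5].
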